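\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Borel edge colorings\\ and a sharp bound for graphs generated by $n$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\dv}{\mathrm{div}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 05C15}

\ufootnote{{\it Keywords and phrases.}~Borel chromatic number, edge coloring, fractional orientation, invariant mean, list coloring, Vizing}

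\noindent {\bf Abstract.} We consider the graphs of degree at most $\Delta$ generated by $n$ Borel functions. We prove that they have Borel edge colorings with $\Delta+n-1$ colors if $\Delta\geq n(n+3)$, and this number is optimal. We also bound the Borel chromatic number in terms of fractional orientations. This gives a Borel form of Wilf's theorem, and the Brooks bound for the Borel graphs with no invariant mean.

\section{Introduction}

Our descriptive set theoretic terminology is that of [K], and [K-M] is a survey of Borel graphs. We are interested in the number of colors needed to color the edges of a graph in a Borel way.\bigskip

\noindent {\bf Notation.} Throughout, $X$ is a standard Borel space. A {\it graph} on $X$ is a symmetric irreflexive set $G\subseteq X^2$. We write $G_x$ for the set of neighbors of $x$, and $d(x):=|G_x|$. An {\it orientation} of $G$ is a set $A\subseteq G$ containing exactly one of $(x,y)$, $(y,x)$ for each $(x,y)\in G$. Once $A$ is fixed, its elements are called the {\it edges}. The edge $(x,y)$ has {\it tail} $x$ and {\it head} $y$. The set of edges with tail $x$ is $\Out(x)$, and the set of edges with head $x$ is $\In(x)$.

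\begin{defi} Let $G$ be a locally finite Borel graph on $X$.\smallskip

\noindent (1) A {\em coloring} gives an integer to each vertex, with distinct values at adjacent vertices. An {\em edge coloring} gives an integer to each edge, with distinct values at distinct edges sharing an endpoint. The least number of values of a Borel coloring (resp., Borel edge coloring) is $\chi_B(G)$ (resp., $\chi'_B(G)$).\smallskip

\noindent (2) A {\em list assignment} is a Borel map $L$ from the vertices (resp., the edges) into the finite subsets of $\omega$. A coloring (resp., an edge coloring) $c$ is {\em from $L$} if $c(u)\in L(u)$ for each $u$.\smallskip

\noindent (3) The functions $F_0,\dots,F_{n-1}:X\rightarrow X$ {\em generate} $G$ if $G$ is the set of pairs $(x,y)$ with $x\neq y$ such that $y=F_i(x)$ or $x=F_i(y)$ for some $i<n$.\end{defi}

Suppose that $G$ has degree at most $\Delta\geq 1$. By [K-S-T], $\chi_B(G)\leq\Delta+1$ and $\chi'_B(G)\leq 2\Delta-1$. If definability is not required, then $\Delta+1$ colors are enough for the edges, by Vizing's theorem [V]. It is asked in [K-S-T] whether this remains true for Borel edge colorings. The answer is given in [M].

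\begin{thm} (Marks) For each $\Delta\geq 1$, there is an acyclic $\Delta$-regular Borel graph $G$ with $\chi'_B(G)=2\Delta-1$.\end{thm}

Positive results have since been obtained in several directions:\bigskip

\noindent - Vizing's bound holds outside a null set, for an invariant probability measure by [Gr-P], and for any Borel probability measure by [Gr].\bigskip

\noindent - It holds everywhere if $G$ has subexponential growth (see [B-D]).\bigskip

\noindent - Borel edge colorings of graphs generated by commuting functions are constructed in [G-H-Z].\bigskip

A second question in [K-S-T] (Problem 4.9) is about the vertex colorings of the graphs generated by $n$ functions, with no assumption of commutation or of growth. It was answered very recently in [C].

\begin{thm} (Chen) If $G$ has bounded degree and is generated by $n$ Borel functions, then $\chi_B(G)\leq 2n+1$.\end{thm}

Without the bound on the degree, it is proved in [Wa] that $\chi_B(G)$ is either infinite or $O(n^{3/2})$. The two questions lead to the following problem, which is the counterpart of Theorem 1.3 for edges. We have not seen it in print in this form.\bigskip

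\noindent {\bf Problem.} {\it Let $1\leq n\leq\Delta$. Find the largest value $E(\Delta,n)$ of $\chi'_B(G)$, when $G$ has degree at most $\Delta$ and is generated by $n$ Borel functions.}\bigskip

Theorem 1.2 gives $E(\Delta,\Delta)=2\Delta-1$. We know of no earlier determination of $E(\Delta,n)$ with $1<n<\Delta$. Our main result solves the problem for each $n$ and all but finitely many $\Delta$.

\begin{thm} Let $1\leq n\leq\Delta$.\smallskip

\noindent (a) If $\Delta\geq n(n+3)$, then $E(\Delta,n)=\Delta+n-1$.\smallskip

\noindent (b) If $\Delta>3n$, then $E(\Delta,n)\leq\Delta+n-2+\big\lceil\frac{n^2}{\Delta-3n}\big\rceil$.\smallskip

\noindent (c) In all cases, $\Delta+n-1\leq E(\Delta,n)\leq\Delta+2n-1$.\smallskip

\noindent The upper bounds also hold for edge colorings from list assignments with lists of the given size.\end{thm}

In particular, Vizing's bound holds in the Borel sense for any two Borel functions if $\Delta\geq 10$, and it fails for three. The lower bound is a direct consequence of [M], so that the new part is the upper bounds. Some hypothesis on $\Delta$ is needed in (a), since a triangle is generated by one function. For $n<\Delta<n(n+3)$ we do not obtain the exact value in general.\bigskip

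The upper bound in (c) comes from a result about vertices, which extends both Theorem 1.3 and the inequality $\chi_B(G)\leq\Delta+1$.\bigskip

\noindent {\bf Notation.} A {\it fractional orientation} of $G$ is a map $w:G\rightarrow[0,1]$ with $w(x,y)+w(y,x)=1$. We set $d_w(x):=\sum_{y\in G_x}w(x,y)$.

\begin{thm} Let $G$ be a Borel graph of bounded degree, $w$ a Borel fractional orientation of $G$, $\delta>0$, and $L$ a list assignment with $|L(x)|\geq 2d_w(x)+\delta$ for each $x\in X$. Then $G$ has a Borel coloring from $L$. In particular, $\chi_B(G)\leq\lfloor 2\sup d_w\rfloor+1$.\end{thm}

Taking $w\equiv 1/2$ gives the bound $\Delta+1$, and taking $w$ with values in $\{0,1\}$ gives Theorem 1.3. Rounding $w$ to an orientation and applying Theorem 1.3 may double the number of colors, and does not give the next two corollaries.\bigskip

Wilf proved in [Wi] that a finite graph with largest eigenvalue $\rho$ has chromatic number at most $\lfloor\rho\rfloor+1$. Let $W_k(x)$ be the number of walks of length $k$ starting at $x$.

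\begin{cor} Let $G$ be a Borel graph of bounded degree with $\limsup_k W_k(x)^{1/k}\leq\rho$ for each $x\in X$. Then $\chi_B(G)\leq\lfloor\rho\rfloor+1$.\end{cor}

By [M], an acyclic $\Delta$-regular Borel graph may have Borel chromatic number $\Delta+1$, so that Brooks' theorem fails for Borel colorings. We show that this can only happen in the presence of an {\it invariant mean}. This is a finitely additive probability measure $\mu$ on the Borel subsets of $X$ such that $\mu(B)=\mu(\varphi[B])$ whenever $B$ is Borel and $\varphi:B\rightarrow X$ is a Borel injection whose graph is contained in $G$.

\begin{cor} Let $G$ be a Borel graph of degree at most $\Delta\geq 1$. Then at least one of the following is true:\smallskip

\noindent (a) $\chi_B(G)\leq\Delta$,\smallskip

\noindent (b) there is an invariant mean giving measure one to $\{x\in X\mid d(x)=\Delta\}$.\end{cor}

Our colorings are limits of sequences of partial colorings in which a new color may erase an old one. The scheme is that of the resampling algorithm of Moser and Tardos [Mo-T]. Stabilizing processes of this kind are used in [Cs-G-M-P-T] and [Co-T] for Borel graphs of subexponential growth. Here each random choice is replaced with a deterministic one, using an exponential potential. This is a classical device (see [R] and [L-W]). We do not use Theorem 1.3, and we claim no priority for the method in the case that it covers. For Theorem 1.4.(a) the last available color of an edge may be forced, and we need two kinds of moves, counted separately.

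\section{Some general facts}

A Borel graph is generated by $n$ Borel functions exactly when it has a Borel orientation with $|\Out(x)|\leq n$ for each $x$. In one direction, orient each edge from a point to one of its images, and use a Borel linear order on $X$ when both orientations qualify. The other direction follows from the Lusin-Novikov theorem (18.10 in [K]).

\begin{lem} Let $G$ be a locally finite Borel graph on $X$. Then there is a sequence $(X_t)_{t\in\omega}$ of Borel sets such that each point is in infinitely many $X_t$'s, and distinct points of the same $X_t$ are at distance at least $4$ in $G$.\end{lem}

\noindent {\bf Proof.} Join two distinct points when their distance is at most $3$. This graph is Borel and locally finite, so it has a Borel coloring with countably many colors, by Proposition 4.5 in [K-S-T]. List each color class infinitely often.\hfill{$\square$}\bigskip

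\noindent {\bf Notation.} Fix $0<\varepsilon\leq 1$ and a finite set $I$. A {\it request} consists of a nonempty finite set $O\subseteq\omega$, a probability $p$ on $O$, and a family $(B_i)_{i\in I}$ of subsets of $O$. A {\it chooser indexed by $I$} stores numbers $h_i$ and $\sigma_i$, for $i\in I$, which are initially $0$. When it receives a request, it considers the elements $\alpha$ of $O$ with $p(\alpha)>0$, and answers with the least one minimizing
$$\sum_{i\in I}~(1+\varepsilon)^{h_i+{\bf 1}_{B_i}(\alpha)}\exp\big(-\varepsilon\sigma_i-\varepsilon p(B_i)\big).$$
It then adds ${\bf 1}_{B_i}(\alpha)$ to $h_i$, and $p(B_i)$ to $\sigma_i$. Thus $h_i$ counts the answers which fell in $B_i$, and $\sigma_i$ is the sum of the corresponding probabilities. In the next lemma, a request may depend in any way on the previous answers.

\begin{lem} After any finite sequence of requests, $h_i\leq(1+\varepsilon)(\sigma_i+\varepsilon^{-1}\ln|I|)$ for each $i\in I$.\end{lem}

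\noindent {\bf Proof.} Let $\Phi:=\sum_{i\in I}(1+\varepsilon)^{h_i}\exp(-\varepsilon\sigma_i)$, so that $\Phi=|I|$ at the beginning. For any request,
$$\sum_{\alpha\in O}~p(\alpha)(1+\varepsilon)^{{\bf 1}_{B_i}(\alpha)}=1+\varepsilon p(B_i)\leq\exp\big(\varepsilon p(B_i)\big).$$
Hence the $p$-average of the possible new values of $\Phi$ is at most the old value, and $\Phi$ never increases. This gives $h_i\ln(1+\varepsilon)\leq\varepsilon\sigma_i+\ln|I|$. Finally, $\ln(1+\varepsilon)\geq\varepsilon/(1+\varepsilon)$.\hfill{$\square$}\bigskip

\noindent {\bf Remark.} We will attach choosers to the vertices and to the edges of a locally finite Borel graph. At each stage, the new color of a vertex or of an edge, and the new contents of its chooser, will be given by an explicit Borel rule applied to the data in a ball of fixed radius around it. These balls are finite and can be enumerated in a Borel way, by the Lusin-Novikov theorem. So the objects defined at each stage are Borel, by induction on the stage.

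\section{The case of vertices}

\noindent {\bf Notation.} Let $G$ be a locally finite Borel graph, $w$ a Borel fractional orientation of $G$, and $L$ a list assignment on $X$. For $(x,y)\in G$, we set
$$\lambda(x,y):=\max\big(2w(x,y)-1,0\big),\qquad\kappa(x,y):=\min\big(2w(x,y),1\big).$$
Then $2w=\lambda+\kappa$ and $\kappa(y,x)=1-\lambda(x,y)$. We also set $z(x):=|L(x)|-\sum_{y\in G_x}\kappa(x,y)$.

\begin{lem} Suppose that $z(x)>0$ for each $x$, and let $0<\varepsilon\leq 1$. Then there are functions $T_t:X\rightarrow\{0,\dots,t\}$, for $t\in\omega$, such that\smallskip

\noindent (a) for each $t$ and each $x$,
$$T_t(x)\leq 1+(1+\varepsilon)\sum_{y\in G_x,~\lambda(x,y)>0}\Big(\lambda(x,y)\frac{T_t(y)}{z(y)}+\frac{\ln d(y)}{\varepsilon}\Big),$$
(b) if $\sup_t T_t(x)$ is finite for each $x$, then $G$ has a Borel coloring from $L$.\end{lem}

\noindent {\bf Proof.} Take $(X_t)$ as in Lemma 2.1, and give each vertex $y$ a chooser indexed by $G_y$. We define partial colorings $c_t$ from $L$, starting with $c_0:=\emptyset$.\bigskip

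\noindent $\bullet$ Let $y\in X_t\setminus\dom(c_t)$. For $\alpha\in L(y)$, let $\pi(\alpha)$ be the least value of $\lambda(x,y)$ over the neighbors $x$ of $y$ with $c_t(x)=\alpha$, and $\pi(\alpha):=1$ if there is no such neighbor. Then
$$1-\pi(\alpha)\leq\sum_{x\in G_y,~c_t(x)=\alpha}\kappa(y,x).$$
Summing over $\alpha$, we get $Z:=\sum_{\alpha\in L(y)}\pi(\alpha)\geq z(y)>0$. We send the chooser of $y$ the request defined by $O:=L(y)$, $p:=\pi/Z$, and $B_x:=O\cap\{c_t(x)\}$, where $B_x$ is empty if $x$ has no color. Note that
$$p(B_x)\leq\frac{\lambda(x,y)}{z(y)}.\eqno{(*)}$$
We color $y$ with the answer $\alpha$, and we erase the color of the neighbors of $y$ colored with $\alpha$. The closed neighborhoods of the points of $X_t$ are pairwise disjoint, so this can be done for all such $y$'s at once. The result is a partial coloring $c_{t+1}$ from $L$.\bigskip

\noindent $\bullet$ Let $T_t(x)$ be the number of stages $t'<t$ at which $x$ receives a color. It exceeds by at most one the number of times that $x$ loses its color before stage $t$. If $\lambda(x,y)=0$, then $y$ never erases the color of $x$, by $(*)$ and since answers have positive probability. Otherwise, the number $\sigma_x$ stored by the chooser of $y$ is at most $\lambda(x,y)T_t(y)/z(y)$, by $(*)$. The number $h_x$ counts the times that $y$ has erased the color of $x$. Lemma 2.2 now gives (a).\bigskip

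\noindent $\bullet$ Under the hypothesis of (b), each vertex $x$ receives a color finitely many times. So it is eventually always uncolored, or eventually keeps a fixed color $c(x)$. The first case is impossible since $x$ is in infinitely many $X_t$'s. The map $c$ is a Borel coloring from $L$.\hfill{$\square$}\bigskip

\noindent {\bf Proof of Theorem 1.5.} Let $\Delta\geq 1$ bound the degree, and $\ell(x):=\sum_{y\in G_x}\lambda(x,y)\leq\Delta$. The hypothesis says that $z(x)\geq\ell(x)+\delta$. Thus $z(x)\geq\delta$ and $\ell(x)/z(x)\leq\Delta/(\Delta+\delta)$. Choose $0<\varepsilon\leq 1$ with $\rho:=(1+\varepsilon)\Delta/(\Delta+\delta)<1$, and apply Lemma 3.1.\bigskip

Fix $t$. The number $\tau:=\sup_x T_t(x)/z(x)$ is at most $t/\delta$, and in particular finite. Dividing the inequality of Lemma 3.1.(a) by $z(x)$, we get
$$\tau\leq\rho\tau+\delta^{-1}(1+2\varepsilon^{-1}\Delta\ln\Delta).$$
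So $\tau$ has a bound which does not depend on $t$, and Lemma 3.1.(b) applies. For the last assertion, use the constant list $\{0,\dots,q-1\}$, where $q:=\lfloor 2\sup d_w\rfloor+1$, and $\delta:=q-2\sup d_w$.\hfill{$\square$}\bigskip

\noindent {\bf Proof of Corollary 1.6.} Choose $r$ with $\rho<r<\lfloor\rho\rfloor+1$. The function $u:=\sum_{k\in\omega}r^{-k}W_k$ is Borel, finite, and at least $1$. It satisfies $\sum_{y\in G_x}u(y)=r\big(u(x)-1\big)$. We define a Borel fractional orientation by
$$w(x,y):=\frac{u(y)^2}{u(x)^2+u(y)^2}.$$
As $2w(x,y)\leq u(y)/u(x)$, we have $2d_w\leq r$, and we apply Theorem 1.5.\hfill{$\square$}\bigskip

\noindent {\bf Remark.} Let $G$ be a Borel graph of bounded degree preserving a Borel probability measure $\nu$, and $S$ its adjacency operator on $L^2(\nu)$. As $W_k=S^k{\bf 1}$, the function $\sum_k r^{-k}W_k$ is integrable if $r>\|S\|$. So the Borel set $Y:=\{x\mid\limsup_k W_k(x)^{1/k}\leq\|S\|\}$ is conull. It is a union of components, since $W_{k+1}(x)\geq W_k(y)$ if $y\in G_x$. Corollary 1.6 gives a Borel coloring of $Y$ with $\lfloor\|S\|\rfloor+1$ colors. Wilf's bound is proved in [H-S-T] for the approximate measurable chromatic number, where a set of small positive measure is left uncolored.\bigskip

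\noindent {\bf Proof of Corollary 1.7.} Call $a:G\rightarrow\mathbb{R}$ a {\it flow} if it is bounded, Borel, and satisfies $a(x,y)=-a(y,x)$. We set $\dv a(x):=\sum_{y\in G_x}a(x,y)$. Let $\mathcal C$ be the convex cone of the functions $\dv a-b(\Delta-d)$, where $a$ is a flow and $b\geq 0$ is a real number. We may suppose that $X$ is not empty.\bigskip

\noindent {\bf Case 1.} Some $g=\dv a-b(\Delta-d)$ in $\mathcal C$ satisfies $\sup g<0$.\bigskip

Choose $\eta>0$ with $\eta|a|\leq 1/2$ everywhere and $2\eta b\leq 1$. Then $w:=1/2+\eta a$ is a Borel fractional orientation, and
$$2d_w=d+2\eta b(\Delta-d)+2\eta g\leq\Delta+2\eta\sup g.$$
Theorem 1.5 gives (a).\bigskip

\noindent {\bf Case 2.} Each $g\in\mathcal C$ satisfies $\sup g\geq 0$.\bigskip

For $f:X\rightarrow\mathbb{R}$ bounded and Borel, let $N(f):=\inf_{g\in\mathcal C}\sup(f+g)$. Then $\inf f\leq N(f)\leq\sup f$, and $N$ is sublinear. The Hahn-Banach theorem provides a linear functional $\Lambda\leq N$. As $\Lambda(f)\leq\sup f$ for each $f$, $\Lambda$ is positive and $\Lambda({\bf 1})=1$. Moreover, $\Lambda(-g)\leq N(-g)\leq 0$ if $g\in\mathcal C$. Thus $\Lambda(\dv a)=0$ for each flow $a$, and $\Lambda(\Delta-d)\leq 0$.\bigskip

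Set $\mu(B):=\Lambda({\bf 1}_B)$. The last inequality shows that $\{x\mid d(x)<\Delta\}$ is $\mu$-null. Let $\varphi:B\rightarrow X$ be a Borel injection whose graph $R$ is contained in $G$. The flow $a(x,y):={\bf 1}_R(x,y)-{\bf 1}_R(y,x)$ satisfies $\dv a={\bf 1}_B-{\bf 1}_{\varphi[B]}$. So $\mu$ is invariant, and we get (b).\hfill{$\square$}\bigskip

Lemma 3.1 also extends Theorem 1.3 to unbounded degrees, which may grow at a doubly exponential rate along the functions. Some restriction is necessary, since a single finite-to-one Borel function may generate a graph of infinite Borel chromatic number (see [K-S-T]).

\begin{prop} Let $G$ be generated by finite-to-one Borel functions $F_0,\dots,F_{n-1}$, where $n\geq 1$. Let $R_j(x)$ be the set of points obtained from $x$ by at most $j$ applications of these functions, and $\Delta_j(x):=1+\max\{d(y)\mid y\in R_j(x)\}$. Suppose that there is $1\leq b<1+1/n$ such that $\sup_j b^{-j}\ln\Delta_j(x)$ is finite for each $x$. Then $\chi_B(G)\leq 2n+1$.\end{prop}

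\noindent {\bf Proof.} Let $A$ be a Borel orientation contained in the union of the graphs of the $F_i$'s, $w:={\bf 1}_A$, and $L(x):=\{0,\dots,2n\}$. Then $\lambda=\kappa={\bf 1}_A$ and $z\geq n+1$. Choose $0<\varepsilon\leq 1$ such that $\rho:=(1+\varepsilon)n/(n+1)$ satisfies $\rho b<1$, and apply Lemma 3.1. Fix $x$ and $t$, and let $\tau_j\leq t$ be the maximum of $T_t$ on $R_j(x)$. Then $\tau_j\leq 1+2n\varepsilon^{-1}\ln\Delta_{j+1}(x)+\rho\tau_{j+1}$. As $\rho^j\tau_j$ tends to $0$,
$$T_t(x)\leq\sum_{j\in\omega}~\rho^j\big(1+2n\varepsilon^{-1}\ln\Delta_{j+1}(x)\big).$$
This series converges and does not depend on $t$, so that Lemma 3.1.(b) applies.\hfill{$\square$}

\section{The case of edges}

We begin with the example. If $\Gamma$ is a group with a fixed finite generating set, let $G(\Gamma)$ be the Schreier graph of the shift action of $\Gamma$ on the free part of $\omega^\Gamma$. Theorem 1.2 in [M] states that
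$$\chi_B\big(G(\Gamma_0*\Gamma_1)\big)\geq\chi_B\big(G(\Gamma_0)\big)+\chi_B\big(G(\Gamma_1)\big)-1,$$
where the free product is generated by the union of the two generating sets.

\begin{lem} If $1\leq n\leq\Delta$, then $E(\Delta,n)\geq\Delta+n-1$.\end{lem}

\noindent {\bf Proof.} If $n=1$, take a star with $\Delta$ edges. Otherwise, let $\Gamma_0$, $\Gamma_1$ be cyclic groups of orders $n$, $\Delta$, each generated by all its nontrivial elements. The components of $G(\Gamma_0)$ and $G(\Gamma_1)$ are complete graphs on $n$ and $\Delta$ vertices, so that $\chi_B\big(G(\Gamma_0*\Gamma_1)\big)\geq\Delta+n-1$.\bigskip

Let $Y$ be the free part of $\omega^{\Gamma_0*\Gamma_1}$. The disjoint union $X$ of the orbit spaces $Y/\Gamma_0$ and $Y/\Gamma_1$ is standard Borel, because the orbits are finite. Put $A:=\{(\Gamma_0y,\Gamma_1y)\mid y\in Y\}$. By freeness, $y\mapsto(\Gamma_0y,\Gamma_1y)$ is a Borel bijection from $Y$ onto $A$. The set $A$ is a Borel orientation of a graph $G$ of degree at most $\Delta$, and each vertex is the tail of at most $n$ edges. Two distinct edges share an endpoint exactly when the corresponding points of $Y$ are adjacent in $G(\Gamma_0*\Gamma_1)$. Thus $\chi'_B(G)\geq\Delta+n-1$.\hfill{$\square$}\bigskip

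The next result is the main step. In the case $s=1$, which gives the optimal bound, the second move below may have only one possible color. The role of the first move is to spread these forced moves evenly among the edges with a given head.

\begin{thm} Let $n,s,\Delta\geq 1$ be integers with $s(\Delta-3n-1+s)\geq n^2$. Let $G$ be a graph of degree at most $\Delta$ generated by $n$ Borel functions, and $L$ a list assignment on its edges with $|L(e)|\geq\Delta+n-2+s$ for each $e$. Then $G$ has a Borel edge coloring from $L$.\end{thm}

\noindent {\bf Proof.} Fix a Borel orientation $A$ with $|\Out(x)|\leq n$ for each $x$, a Borel linear order on $A$, and $(X_t)$ as in Lemma 2.1. Put $m:=\Delta-n-1+s$. Then $s(m-2n)\geq n^2$, so that $m>2n$ and
$$s(m-n)^2=sm(m-2n)+sn^2>mn^2.$$
We can therefore choose $\theta$ with $\frac{n}{m-n}<\theta<\frac{s(m-n)}{mn}$. These inequalities mean that $\frac{n(1+\theta)}{m\theta}<1$ and $\frac{n}{m}+\frac{n\theta}{s}<1$. Choose $0<\varepsilon\leq 1$ with
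$$\rho:=(1+\varepsilon)\max\Big(\frac{n}{m}+\frac{n\theta}{s},~\frac{n(1+\theta)}{m\theta}\Big)<1,$$
and put $C:=2\varepsilon^{-1}\ln\Delta$ and $K:=1+2\Delta+4nC$. We will define\medskip

\noindent - Borel partial edge colorings $c_t$ from $L$, for $t\in\omega$,\smallskip

\noindent - functions $D_t,P_t:A\rightarrow\{0,\dots,t\}$, nondecreasing in $t$.\medskip

\noindent The requirements are as follows, for each $t$ and each edge $e$ with head $y$:\medskip

\noindent (1) if $y\in X_t$ and $e\notin\dom(c_t)$, then $D_{t+1}(e')>D_t(e')$ for some $e'\in\In(y)$,\smallskip

\noindent (2) if $e\in\dom(c_{t+1})$, $D_{t+1}(e)=D_t(e)$ and $P_{t+1}(e)=P_t(e)$, then $e\in\dom(c_t)$ and $c_t(e)=c_{t+1}(e)$,\smallskip

\noindent (3) $D_t(e)\leq K+(1+\varepsilon)\sum_{g\in\Out(y)}\big(D_t(g)/m+P_t(g)/s\big)$,\smallskip

\noindent (4) $P_t(e)\leq K+(1+\varepsilon)\sum_{g\in\Out(y)}\big(D_t(g)+P_t(g)\big)/m$.\bigskip

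\noindent $\bullet$ We first deduce the theorem from (1)-(4). Fix $t$, and let $\tau:=\sup_{e\in A}\max\big(D_t(e),P_t(e)/\theta\big)$, which is finite. By (3), $D_t(e)\leq K+\rho\tau$. By (4), $P_t(e)/\theta\leq K/\theta+\rho\tau$. Hence
$$\tau\leq\frac{K\max(1,1/\theta)}{1-\rho},$$
and this bound does not depend on $t$. So, for each $e$, the integers $D_t(e)$ and $P_t(e)$ are eventually constant.\bigskip

By (2), each edge $e$ is eventually always uncolored, or eventually keeps a fixed color $c(e)$. Consider the first case, and let $y$ be the head of $e$. As $y$ is in infinitely many $X_t$'s, (1) shows that $\sum_{e'\in\In(y)}D_t(e')$ increases infinitely often, a contradiction. So $c$ is defined everywhere, and it is a Borel edge coloring from $L$.\bigskip

\noindent $\bullet$ We turn to the definition of the $c_t$'s. Each vertex $y$ gets a chooser, indexed by
$$I_y:=\In(y)\cup\bigcup_{(x,y)\in A}\In(x).$$
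If $(x,y)\in A$, then $|\In(x)|\leq\Delta-1$, so that $|I_y|\leq\Delta^2$. Each edge $(x,y)$ also gets a chooser, indexed by $\In(x)$. By Lemma 2.2, all these choosers satisfy at all times
$$h_i\leq(1+\varepsilon)\sigma_i+2C.\eqno{(**)}$$
Let $c_0:=\emptyset$. Suppose that $c_t$ is defined. Let $y\in X_t$ be the head of some uncolored edge, and $e=(x,y)$ the least such edge.\bigskip

\noindent {\it First move.} Let $O$ be the set of colors in $L(e)$ which do not appear on $\Out(x)\cup\Out(y)$. As $e\in\Out(x)$ is uncolored, at most $2n-1$ colors are excluded, and $|O|\geq m$. Let $p$ be uniform on $O$. For $i\in I_y$, let $B_i:=O\cap\{c_t(i)\}$ if $i$ is a colored edge in $\In(x)\cup\In(y)$, and $B_i:=\emptyset$ otherwise. We send this request to the chooser of $y$, and color $e$ with the answer $\alpha$.\bigskip

If an edge in $\In(x)$ has color $\alpha$, then we remove its color, and say that it is {\it erased by $e$}. If an edge $f\neq e$ in $\In(y)$ has color $\alpha$, then we remove its color, and say that $f$ is {\it displaced}. There is at most one edge of each kind, and we now have a partial edge coloring again.\bigskip

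\noindent {\it Second move.} It takes place only if an edge $f=(x',y)$ has just been displaced. Let $O'$ be the set of colors in $L(f)$ which do not currently appear on $\In(y)\cup\Out(y)\cup\Out(x')$. As $f$ is uncolored, at most $(\Delta-1)+(n-1)$ colors are excluded, and $|O'|\geq s$. We send the chooser of $f$ the request made of $O'$, the uniform probability on $O'$, and the following sets. For $i\in\In(x')$, $B_i$ consists of the current color of $i$ if it exists and is in $O'$, and $B_i$ is empty otherwise. We color $f$ with the answer $\beta$. If an edge in $\In(x')$ has color $\beta$, then we remove its color, and say that it is {\it erased by $f$}. Once more, we have a partial edge coloring.\bigskip

These moves only read and modify edges with an endpoint in $\{y\}\cup G_y$, and all the edges meeting $e$ or $f$ are of this kind. Distinct points of $X_t$ are at distance at least $4$, so the corresponding sets of edges are disjoint. We may thus perform the moves for all $y$'s simultaneously, and the result $c_{t+1}$ is a Borel partial edge coloring from $L$.\bigskip

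Let $D_t(e)$ (resp., $P_t(e)$) be the number of stages $t'<t$ at which $e$ receives a color in a first (resp., second) move. Conditions (1) and (2) follow from the construction.\bigskip

\noindent $\bullet$ It remains to check (3) and (4). Fix $t$ and an edge $e$ with head $y$. All the counts below refer to the stages before $t$. A displaced edge is colored again at the same stage, so an edge can leave the domain of the coloring only by being erased. Moreover, $e$ can only be erased by an edge in $\Out(y)$. Hence
$$D_t(e)\leq 1+\sum_{g\in\Out(y)}H(g,e),\eqno{(*{*}*)}$$
where $H(g,e)$ is the number of times that $g$ erases $e$.\bigskip

Let $g=(y,v)\in\Out(y)$. Then $e\in I_v$. In a request to the chooser of $v$, the set $B_e$ is empty unless $g$ is the edge being colored, and in that case its probability is at most $1/m$. So this chooser has $\sigma_e\leq D_t(g)/m$, and its number $h_e$ counts the first moves in which $g$ erases $e$. Likewise, the chooser of $g$ has $\sigma_e\leq P_t(g)/s$, and its number $h_e$ counts the second moves in which $g$ erases $e$. By $(**)$,
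$$H(g,e)\leq(1+\varepsilon)\Big(\frac{D_t(g)}{m}+\frac{P_t(g)}{s}\Big)+4C.$$
Together with $(*{*}*)$, this gives (3).\bigskip

The chooser of $y$ has received $M:=\sum_{e'\in\In(y)}D_t(e')$ requests, and $B_e$ has probability at most $1/m$ in each of them. Its number $h_e$ counts the displacements of $e$, and is equal to $P_t(e)$. By $(**)$,
$$P_t(e)\leq(1+\varepsilon)\frac{M}{m}+2C.$$
Each time that an edge $g\in\Out(y)$ receives a color, it erases at most one edge. Thus $\sum_{e'\in\In(y)}H(g,e')\leq D_t(g)+P_t(g)$. Summing $(*{*}*)$ over $\In(y)$, we obtain
$$M\leq\Delta+\sum_{g\in\Out(y)}\big(D_t(g)+P_t(g)\big).$$
As $(1+\varepsilon)\Delta/m+2C\leq K$, this gives (4).\hfill{$\square$}\bigskip

\noindent {\bf Proof of Theorem 1.4.} The lower bound is Lemma 4.1. If $\Delta>3n$, then $s:=\big\lceil\frac{n^2}{\Delta-3n}\big\rceil$ is at least $1$ and satisfies $s(\Delta-3n-1+s)\geq s(\Delta-3n)\geq n^2$. So Theorem 4.2 gives (b). If $\Delta\geq n(n+3)$, then $s=1$, and we get (a).\bigskip

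For the upper bound in (c), let $G$ be a graph of degree at most $\Delta$ with a Borel orientation $A$ such that $|\Out(x)|\leq n$ for each $x$. Let $G'$ be the graph on $A$ joining two distinct edges when they share an endpoint. It is Borel and has bounded degree. For $(e,g)\in G'$, we set
$$w(e,g):=\left\{\begin{array}{ll}
1 & \mbox{if the head of }e\mbox{ is the tail of }g,\\
0 & \mbox{if the tail of }e\mbox{ is the head of }g,\\
1/2 & \mbox{if }e,g\mbox{ have the same head or the same tail.}
\end{array}\right.$$
These cases exclude each other, since distinct edges share at most one endpoint. So $w$ is a Borel fractional orientation of $G'$. If $e=(x,y)$, then
$$2d_w(e)=2|\Out(y)|+\big(|\In(y)|-1\big)+\big(|\Out(x)|-1\big)\leq\Delta+2n-2.$$
Theorem 1.5, applied to $G'$ with $\delta:=1$, gives a Borel edge coloring of $G$ from any list assignment with lists of size $\Delta+2n-1$.\hfill{$\square$}\bigskip

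\noindent {\bf Remark.} The lower bound $\Delta+n-1$ is exact at both ends of the range, by Theorem 1.2 if $\Delta=n$ and by Theorem 1.4.(a) if $\Delta\geq n(n+3)$. The triangle and Theorem 1.4.(c) give $E(2,1)=3$. We do not know whether $E(\Delta,n)\leq\Delta+n$ always holds.

\section{References}

\noindent [B-D]\ \ A. Bernshteyn and A. Dhawan, Borel Vizing's theorem for graphs of subexponential growth, {\it arXiv:2307.00095}

\noindent [C]\ \ J. Chen, Borel $(2n+1)$-coloring for bounded degree function graphs, {\it arXiv:2611.19846}

\noindent [Co-T]\ \ C. T. Conley and O. Tamuz, Unfriendly colorings of graphs with finite average degree, {\it Proc. London Math. Soc.} 122 (2021)

\noindent [Cs-G-M-P-T]\ \ E. Cs\'oka, \L. Grabowski, A. M\'ath\'e, O. Pikhurko and K. Tyros, Borel version of the Local Lemma, {\it arXiv:1605.04877}

\noindent [G-H-Z]\ \ S. Gao, X. Hu and J. Zou, Borel graphs generated by commuting functions, {\it arXiv:2608.15422}

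\noindent [Gr]\ \ J. Greb\'\i k, Measurable Vizing's theorem, {\it Forum Math. Sigma} 13 (2025)

\noindent [Gr-P]\ \ J. Greb\'\i k and O. Pikhurko, Measurable versions of Vizing's theorem, {\it Adv. Math.} 374 (2020)

\noindent [H-S-T]\ \ C. Higgins, P. Spaas and A. Tenenbaum, Spectral theory for Borel pmp graphs, {\it arXiv:2602.05185}

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [K-M]\ \ A. S. Kechris and A. S. Marks, {\it Descriptive Graph Combinatorics,} preliminary version, 2020

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L-W]\ \ N. Littlestone and M. K. Warmuth, The weighted majority algorithm, {\it Inform. and Comput.} 108 (1994), 212-261

\noindent [M]\ \ A. S. Marks, A determinacy approach to Borel combinatorics, {\it J. Amer. Math. Soc.} 29 (2016), 579-600

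\noindent [Mo-T]\ \ R. A. Moser and G. Tardos, A constructive proof of the general Lov\'asz local lemma, {\it J. ACM} 57 (2010), article 11

\noindent [R]\ \ P. Raghavan, Probabilistic construction of deterministic algorithms: approximating packing integer programs, {\it J. Comput. System Sci.} 37 (1988), 130-143

\noindent [V]\ \ V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, {\it Diskret. Analiz} 3 (1964), 25-30

\noindent [Wa]\ \ Wang, A subquadratic bound for Borel coloring of digraphs of bounded out-degree, {\it arXiv:2612.06963}

\noindent [Wi]\ \ H. S. Wilf, The eigenvalues of a graph and its chromatic number, {\it J. London Math. Soc.} 42 (1967), 330-332

\end{document}
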